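\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\FF}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bV}{\mathbf V}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[The size of Lusztig series]{A short proof of the sharp upper bound\\
for the size of Lusztig series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C15, 20C33, 20G40, 05A17}
\keywords{Finite classical groups, Lusztig series, unipotent characters, partitions}

\begin{abstract}
Bessenrodt and Zalesski showed that a Lusztig series of a finite classical group
of adjoint type and rank $n$ has at most $c\cdot5^{n/4}$ characters, and found the
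exact maximum for large $n$ and $q$. We give a short proof of these results. An
elementary recurrence controls all ranks from $20$ on, and what is left is a small
additive problem modulo $4$. No computer search is needed. The proof also
determines exactly for which $n$ and $q$ the bounds are attained.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a simple algebraic group of adjoint type, defined over $\FF_q$ with
Frobenius endomorphism $F$. Put $G=\bG^F$, and let $\bG^*$ and $G^*$ be the dual
groups. Each semisimple element $s\in G^*$ determines a set $\E_s$ of irreducible
characters of $G$, its Lusztig series, and these sets form a partition of
${\rm Irr}(G)$, see \cite[Chapter 13]{DM}.

The size of $\E_s$ is bounded independently of $q$. In terms of the Weyl group $W$
of $\bG$, the bound $|W|^2$ is due to Liebeck and Shalev \cite[Lemma 2.1]{LS}, and
the bound $|W|$ to Spiga and Zalesski \cite[Theorem 8.2]{SpZ}. For classical groups
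the sharp bound was found by Bessenrodt and Zalesski \cite[Theorems 1.1 and 1.5]{BZ}.
Their proof builds on the theorem of Bessenrodt and Ono \cite{BO} on products of
partition numbers. It also uses a numerical comparison up to rank $300$, computer
maximizations up to rank $50$, and a long discussion of Witt defects. The purpose
of this paper is to prove the two theorems without these four ingredients.

Throughout, $\bG$ is of classical type and rank $n$. As in \cite{BZ}, the groups
${}^3D_4(q)$ are left aside. So are the Suzuki groups, whose series have at most
four characters.

\begin{theo}\label{uniform}
Put $M=6036\cdot5^{-15/4}=14.441\ldots$ and $M^+=4110\cdot 5^{-4}=6.576$. For every
semisimple $s\in G^*$ we have $|\E_s|\le c\cdot5^{n/4}$, with $c$ as follows.

\medskip
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
type of $\bG^*$&$A_n$&$B_n,\ C_n$&$D_n$&$B_n$&$C_n$&$D_n$\\ \hline
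$q$&any&even&even&odd&odd&odd\\ \hline
$c$&$5^{1/4}<1.5$&$M<15$&$M^+<7$&$MM^+<95$&$M^2<209$&$(M^+)^2<44$\\ \hline
\end{tabular}
\end{center}
\end{theo}

\smallskip
This is \cite[Theorem 1.1]{BZ} with two corrections, both of which are forced by
\cite[Theorem 1.5]{BZ}. The entry $c<6$ printed there for $D_n$ with $q$ even is too
small, since $D_{16}(q)$ has $4110>6\cdot5^4$ unipotent characters. Also, the labels
$B_n$ and $C_n$ have to refer to $\bG^*$ rather than to $\bG$.

To state the exact bounds, write $p(m)$ for the number of partitions of $m$, and
$\al(m)$, $\al^\pm(m)$ for the numbers of unipotent characters of $Sp_{2m}(q)$,
$Spin^\pm_{2m}(q)$. Put $\delta=\gcd(2,q-1)$.

\begin{theo}\label{exact}
Let $G^*$ be $Sp_{2n}(q)$, $Spin_{2n+1}(q)$ or $Spin^\pm_{2n}(q)$. Let $N$ be the
entry of Table~$1$ for $G^*$ and $n$, and let $r$ be the sum of the arguments of
its factors, so that $r\equiv n\pmod 4$. Then
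$$|\E_s|\le N\cdot5^{(n-r)/4}\qquad\text{for all semisimple }s\in G^*.$$
Put $k=(n-r)/4$, except that $k=(n-r)/4+1$ for the entry $\al(15)p(6)$. The bound
is attained if and only if $n\ge r$ and $q\ge k+\delta$.
\end{theo}

\begin{center}\small
Table 1: the numbers $N$, according to $n$ modulo $4$

\nopagebreak\medskip
\begin{tabular}{|l|c|c|c|c|}\hline
$G^*$&$n\equiv0$&$n\equiv1$&$n\equiv2$&$n\equiv3$\\ \hline\hline
$Sp_{2n}(q)$, $Spin_{2n+1}(q)$&$\al(16)$&$\al(15)p(6)$&$\al(14)$&$\al(15)$\\
$q$ even&$8988$&$66396$&$4020$&$6036$\\ \hline
$Spin^+_{2n}(q)$&$\al^+(16)$&$\al^+(17)$&$\al^+(14)$&$\al^+(15)$\\
$q$ even&$4110$&$6007$&$1836$&$2730$\\ \hline
$Spin^-_{2n}(q)$&$\al^-(16)$&$\al^-(17)$&$\al^-(14)$&$\al^-(15)$\\
$q$ even&$4066$&$6007$&$1806$&$2730$\\ \hline\hline
$Sp_{2n}(q)$&$\al(14)\al(14)$&$\al(15)\al(14)$&$\al(15)\al(15)$&$\al(15)\al(16)$\\
$q$ odd&$16160400$&$24264720$&$36433296$&$54251568$\\ \hline
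$Spin_{2n+1}(q)$&$\al(16)\al^+(16)$&$\al(15)\al^+(14)$&$\al(14)\al^+(16)$&$\al(15)\al^+(16)$\\
$q$ odd&$36940680$&$11082096$&$16522200$&$24807960$\\ \hline
$Spin^+_{2n}(q)$&$\al^+(16)\al^+(16)$&$\al^+(15)\al^+(14)$&$\al^+(16)\al^+(14)$&$\al^+(15)\al^+(16)$\\
$q$ odd&$16892100$&$5012280$&$7545960$&$11220300$\\ \hline
$Spin^-_{2n}(q)$&$\al^-(16)\al^+(16)$&$\al^-(15)\al^+(14)$&$\al^-(16)\al^+(14)$&$\al^-(15)\al^+(16)$\\
$q$ odd&$16711260$&$5012280$&$7465176$&$11220300$\\ \hline
\end{tabular}
\end{center}

\medskip
These are the bounds of \cite[Theorem 1.5]{BZ}. There they are stated for $n\ge18$
and said to be attained for $q>n-9$ if $q$ is even; for $q$ odd the conditions are
$n\ge32$ and $q>n-27$. For such $n$ we have $n\ge r$, and Theorem~\ref{exact} gives
equality as soon as $q\ge(n-10)/4$, respectively $q\ge(n-20)/4$. So it contains
that theorem in full. The maxima in small rank, a separate finite computation
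\cite[Proposition 1.4]{BZ}, are not discussed here.

The plan of the proof is this. As in \cite{BZ}, we start from the factorization of
$|\E_s|$ along the eigenspaces of $s$ (Section 3). We then divide each factor of
rank $m$ by $5^{m/4}$. After this scaling, the generating functions of $p$, $\al$
and $\al^-$ are proportional to those of probability distributions with means below
$9$, $20$ and $20$, and a recurrence shows that the terms beyond the mean are small.
So only the values for $m<20$ have to be known (Section 4). The scaled factor of
$GL_4$ or $U_4$ is $1$, and that of any other linear or unitary group is visibly
smaller. This disposes of the Witt defects and leaves a comparison of a few sums of
two numbers, made in Sections 5 and 6 for $q$ even and odd. All numerical values can
be checked on a pocket calculator.

The tools have a history. Induction on the recurrence of Lemma~\ref{mean} was used
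for $p(m)$ by Erd\H os \cite{Er}, and by Heim and Neuhauser \cite{HN} in their proof
of the Bessenrodt--Ono inequality. The lemma itself is a form of the fact that the
mode of a compound Poisson distribution is at most its mean; compare
\cite[Theorem 2.1]{GPS}. Measuring all items against the most efficient one, and
computing modulo its size, is a standard device for knapsack problems, see
Gilmore and Gomory \cite{GG}.

\smallskip
{\it Notation}. We fix $x=5^{-1/4}=0.66874\ldots$, and put $\hat h(m)=h(m)x^m$ for a
function $h$ on the non-negative integers. We set $\al(0)=\al^+(0)=1$ and
$\al^-(0)=0$. Congruences are modulo $4$. The identity component of an algebraic
group $\bH$ is $\bH^0$. An orthogonal space of even dimension has plus type if it
contains a totally singular subspace of half its dimension, and minus type
otherwise. Types multiply under orthogonal sums. For this and other basic facts on
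forms see \cite[Chapter 2]{KL}.

\section{Preliminaries}

\subsection{Coefficients of Euler products}

For a power series $Q(z)$ put $\mu(Q)=xQ'(x)/Q(x)$. Note that
$\mu(Q_1Q_2)=\mu(Q_1)+\mu(Q_2)$.

\begin{lemma}\label{mean}
Let $Q(z)=\sum_{m\ge0}u(m)z^m=\prod_{i\ge1}(1-z^i)^{-e_i}$, where the $e_i$ are
non-negative and bounded. Let $m_0\ge\mu(Q)$ be a positive integer. Then
$$\hat u(m)\le\frac{\mu(Q)}{m}\,\max_{j<m_0}\hat u(j)\qquad\text{for all }m\ge m_0.$$
\end{lemma}

\begin{proof}
We have $zQ'(z)/Q(z)=\sum_{j\ge1}\sigma_jz^j$, where $\sigma_j=\sum_{i\mid j}ie_i\ge0$.
Multiplying by $Q(z)$ and comparing coefficients, we get
$$m\,\hat u(m)=\sum_{j=1}^m\sigma_jx^j\,\hat u(m-j)\le\mu(Q)\max_{j<m}\hat u(j).$$
For $m\ge m_0$ this gives $\hat u(m)\le\max_{j<m}\hat u(j)$. So the maximum on the
right is the same for all $m\ge m_0$, and the claim follows.
\end{proof}

We need two such products. The second is Gauss's identity \cite[Corollary 2.10]{An}.
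$$P(z)=\sum_{m\ge0}p(m)z^m=\prod_{i\ge1}(1-z^i)^{-1},\qquad
\Psi(z)=\sum_{j\ge0}z^{j^2+j}=\prod_{i\ge1}(1-z^{2i})^{(-1)^i}.$$

\begin{lemma}\label{mu}
We have $\mu(P)<9$, $\mu(\Psi)<1.21$ and $\mu(\Psi(z^4))<1/3$.
\end{lemma}

\begin{proof}
First, $\mu(P)=\sum_{i,j\ge1}ix^{ij}=\sum_{j\ge1}x^j/(1-x^j)^2$. Each term of the last
sum is less than $x$ times the preceding one, so its first six terms give
$$\mu(P)<6.095+1.464+0.609+0.313+0.179+\frac{0.108}{1-x}<9.$$
Next, $\phi(y)=y/(5^{y/4}-1)$ is decreasing for $y>0$. Hence
$$\mu(\Psi)=\phi(2)-\phi(4)+\phi(6)-\cdots<1.619-1+0.590<1.21,$$
and likewise $\mu(\Psi(z^4))=\phi(8)-\phi(16)+\cdots<\phi(8)=1/3$.
\end{proof}

\subsection{Unipotent characters}

For a connected reductive group $\mathbf L$ over $\FF_q$ let $\nu(\mathbf L)$ be the
number of unipotent characters of $\mathbf L^F$. We use three standard results.

\smallskip
(A) {\it Jordan decomposition} \cite[13.15, 13.23]{DM}. As $\bG$ has connected center,
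$C_{\bG^*}(s)$ is connected and $|\E_s|=\nu(C_{\bG^*}(s))$.

\smallskip
(B) {\it Reduction to simple groups} \cite[13.20]{DM}, \cite[p.~380 and \S13.8]{Ca}.
The number $\nu(\mathbf L)$ depends only on the Coxeter graph of $\mathbf L$ with its
$F$-action, and is a product over the $F$-orbits of components. An orbit of length
$d$ contributes $p(m)$ if its components have type $A_{m-1}$, and $\al(m)$ if they have
type $B_m$ or $C_m$. For type $D_m$ it contributes $\al^+(m)$ or $\al^-(m)$, according
as $F^d$ acts on a component with order $1$ or $2$.

\smallskip
(C) {\it The number of symbols} \cite[\S3 and Theorem 8.2]{Lu}. We have
\begin{equation}\label{gf}
\sum_{m\ge0}\al(m)z^m=P(z)^2\Psi(z),\qquad
\sum_{m\ge0}\al^-(m+1)z^m=P(z)^2\Psi(z^4),
\end{equation}
and, with the convention $p(m/2)=0$ for $m$ odd,
\begin{equation}\label{pm}
\al^+(m)=\al^-(m)+2p(m/2)\qquad(m\ge1).
\end{equation}
In particular, $\al^-\le\al^+$.

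\section{Symplectic and orthogonal groups}

Let $G^*$ be as in Theorem~\ref{exact}. For a non-degenerate symplectic or orthogonal
space $X$ over $\FF_q$, let $\bI(X)$ be the identity component of the isometry group
of $X\otimes\overline{\FF}_q$, and put $\nu(X)=\nu(\bI(X))$. Thus $\nu(X)=\al^\pm(m)$ if
$X$ is orthogonal of dimension $2m$ and type $\pm$, and
$\nu(X)=\al(\lfloor\frac12\dim X\rfloor)$ otherwise.

Let $V$ be the natural module for $G^*$; for $Spin_{2n+1}(q)$ with $q$ even we take the
symplectic space of dimension $2n$. There is an isogeny $\eta:\bG^*\to\bI(V)$
commuting with $F$, with kernel of order prime to $q$, and $\eta(G^*)$ is $Sp(V)$ or
$\Omega(V)$. Define
$$(f,g)=\begin{cases}
(\al,\al)&\text{if $V$ is symplectic,}\\
(\al,\al^+)&\text{if $V$ is orthogonal of odd dimension,}\\
(\al^\pm,\al^+)&\text{if $V$ is orthogonal of even dimension and type $\pm$.}
\end{cases}$$

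Let $s\in G^*$ be semisimple, and let $\bV_\lam$ be the $\lam$-eigenspace of $t=\eta(s)$
on $V\otimes\overline{\FF}_q$. Write $V_1$, $V_{-1}$ for the $1$- and $-1$-eigenspaces
on $V$, with $V_{-1}=0$ if $q$ is even. Since $\bV_\lam\perp\bV_{\lam'}$ unless
$\lam\lam'=1$, the spaces $V_{\pm1}$ are non-degenerate. For $\lam\ne\pm1$ the spaces
$\bV_\lam$ and $\bV_{\lam^{-1}}$ are totally singular and dual to each other. As
$\det t=1$, the dimension of $V_{-1}$ is even. We get
$$C_{\bI(V)}(t)^0=\bI(V_1)\times\bI(V_{-1})\times
\prod_{\{\lam,\lam^{-1}\},\ \lam\ne\pm1}GL(\bV_\lam).$$
Label each pair of eigenvalues in this product by $\gamma=\lam+\lam^{-1}\ne\pm2$.
Then $F$ permutes the linear factors by $\gamma\mapsto\gamma^q$. To an orbit of length
$d$ with $\dim\bV_\lam=m$ we attach the pair $(m,d)$. The pairs $(m_i,d_i)$ so obtained
are called the {\it parts} of $s$.

The isogeny $\eta$ maps the connected group $C_{\bG^*}(s)$ onto $C_{\bI(V)}(t)^0$ and
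identifies their Coxeter graphs compatibly with $F$. So (A) and (B) yield
\begin{equation}\label{size}
|\E_s|=\nu(V_1)\,\nu(V_{-1})\prod_ip(m_i).
\end{equation}

\begin{lemma}\label{upper}
$(1)$ At most $q-\delta$ parts of $s$ have $d_i=1$.

$(2)$ There are integers $a,b\ge0$, with $b=0$ if $q$ is even, such that
$$n=a+b+\sum_im_id_i\qquad\text{and}\qquad|\E_s|\le f(a)g(b)\prod_ip(m_i),$$
except that $f$ is to be replaced by $\al^+$ if $V$ has minus type and some $m_i$ is odd.
\end{lemma}

\begin{proof}
(1) holds because $\FF_q\setminus\{\pm2\}$ has $q-\delta$ elements.

(2) Put $a=\lfloor\frac12\dim V_1\rfloor$ and $b=\frac12\dim V_{-1}$. The claim follows
from \eqref{size} and $\al^-\le\al^+$, unless $V$ has minus type and all $m_i$ are even.
In that case we show that $(V_1+V_{-1})^\perp$ has plus type. Then exactly one of
$V_1,V_{-1}$ has minus type, necessarily $V_1$ if $q$ is even, and \eqref{size} gives the
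claim after interchanging $a$ and $b$ if needed.

Consider a part $(m,d)$ and one of its eigenvalues $\lam$, so $\lam^{q^d}=\lam^{\pm1}$.
Let $F$ act semilinearly on $V\otimes\overline{\FF}_q$, fixing $V$. The eigenspaces of
this part span a space of dimension $2md$, in which we have to find an $F$-stable
totally singular subspace of dimension $md$. If $\lam^{q^d}=\lam$, take
$\sum_{0\le j<d}F^j\bV_\lam$. Otherwise the bilinear form $(\ ,\ )$ gives a Hermitian
form $(u,F^dv)$ on the $m$-dimensional $\FF_{q^{2d}}$-space of $F^{2d}$-fixed vectors
of $\bV_\lam$. As $m$ is even, there is a totally isotropic subspace $Y$ of dimension
$m/2$. Take the span of the $F^jY$ with $0\le j<2d$.
\end{proof}

\begin{lemma}\label{lower}
Let $n=a+b+m_1+\cdots+m_k$, where $a\ge1$, $b\ge0$, $0\le k\le q-\delta$, and the $m_i$
are positive and even. Assume that $b=0$ if $q$ is even, and that $b$ is even if $V$ is
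orthogonal. Then $|\E_s|=f(a)g(b)\prod_ip(m_i)$ for some semisimple $s\in G^*$.
\end{lemma}

\begin{proof}
Choose distinct $\gamma_1,\ldots,\gamma_k\in\FF_q\setminus\{\pm2\}$. The map
$t_i:(u,v)\mapsto(-v,u+\gamma_iv)$ on $\FF_q^2$ has determinant $1$ and trace $\gamma_i$,
so it is semisimple. It preserves the standard symplectic form, and also the
non-degenerate quadratic form $u^2+\gamma_iuv+v^2$. Give this plane the form of the same
kind as that of $V$. Let $X$ be the orthogonal sum of $m_i$ copies of the $i$-th plane
for each $i$, and of $b$ hyperbolic planes. Let $t$ act as $t_i$ on the former and as
$-1$ on the latter.

In the orthogonal case all multiplicities are even, so $(X,t)$ is the orthogonal sum of
two copies of one pair $(X',t')$. Hence $X$ has plus type. Moreover $t\in\Omega(X)$,
since the determinant, the Dickson invariant and the spinor norm take values in groups
of order at most $2$.

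In either case $X$ is a sum of $n-a\le n-1$ hyperbolic planes, so it embeds in $V$. If
$V$ is orthogonal of even dimension, then $X^\perp$ has the type of $V$. Extend $t$ by
the identity on $X^\perp$. Then $t=\eta(s)$ for a semisimple $s\in G^*$, and
\eqref{size} gives the result.
\end{proof}

\section{Comparison of $p(m)$, $\al(m)$ and $\al^\pm(m)$ with $5^{m/4}$}

Put $J=\{14,15,16,17\}$.

\begin{propo}\label{peak}
$(1)$ We have $\hat p(4)=1$, $\hat p(6)=0.9838\ldots$, and $\hat p(m)<0.94$ for all
other $m\ge1$.

$(2)$ If $h\in\{\al,\al^+,\al^-\}$ and $m\notin J$, then $\hat h(m)<\hat h(17)$.
\end{propo}

\begin{proof}
(1) For $m<10$ see Table 3 in the Appendix. For $m\ge10$, Lemmas~\ref{mean} and~\ref{mu}
give $\hat p(m)\le9/10$.

(2) Since $\al^-\le\al^+$ and $\al^-(17)=\al^+(17)$, it suffices to treat $\al$ and
$\al^+$. For $m<20$ see Table 3. Let $m\ge20$. Both series in \eqref{gf} are products as
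in Lemma~\ref{mean}, with all $e_i\in\{1,2,3\}$. By Lemma~\ref{mu} they have $\mu<19.21$
and $\mu<18.34$, respectively. Taking $m_0=20$ for the first series, we obtain
$$\hat\al(m)\le\frac{19.21}{20}\cdot14.442<13.9<\hat\al(17).$$
For the second we take $m_0=19$. As $\hat\al^-(j)\le\hat\al^+(j)\le6.576$ for $j<20$,
we obtain
$$\hat\al^-(m)\le\frac{18.34}{m-1}\cdot6.576<6.35.$$
Now \eqref{pm} and (1) give
$\hat\al^+(m)\le\hat\al^-(m)+2x^{m/2}<6.35+0.04<\hat\al^+(17)$.
\end{proof}

Together with Table 3, this shows that for all $m$
\begin{equation}\label{max}
\hat p(m)\le1,\qquad\hat\al(m)\le\hat\al(15)=M,\qquad
\hat\al^\pm(m)\le\hat\al^+(16)=M^+.
\end{equation}

\begin{proof}[Proof of Theorem $\ref{uniform}$]
In type $A_n$ the centralizer of $s$ has the same Coxeter graph as the product of the
general linear groups of its eigenspaces. By (A) and (B), $|\E_s|=\prod_i p(m_i)$ with
$\sum_i m_i\le n+1$, so $|\E_s|\le5^{(n+1)/4}$ by \eqref{max}. In the other types,
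multiply the inequality of Lemma~\ref{upper}(2) by $x^n$ and apply \eqref{max} to each
factor, noting that $\hat g(b)=1$ if $q$ is even.
\end{proof}

For the exact bounds we record on a logarithmic scale how far each factor falls short
of \eqref{max}. Define the {\it losses}
$$\ell_\al(m)=10^5\ln\frac{M}{\hat\al(m)},\qquad
\ell_{\al^\pm}(m)=10^5\ln\frac{M^+}{\hat\al^\pm(m)},\qquad
\ell(m,d)=10^5\ln\frac1{p(m)x^{md}}.$$
They are non-negative. Rounded to the nearest integer, their values on $J$ are as follows.

\medskip
\begin{center}
Table 2: losses

\nopagebreak\medskip
\begin{tabular}{|c|r|r|r|r|}\hline
$m$&$14$&$15$&$16$&$17$\\ \hline
$\ell_\al(m)$&$410$&$0$&$421$&$2118$\\
$\ell_{\al^+}(m)$&$111$&$676$&$0$&$2286$\\
$\ell_{\al^-}(m)$&$1759$&$676$&$1076$&$2286$\\ \hline
\end{tabular}
\end{center}

\medskip\noindent
By Proposition~\ref{peak}(2),
\begin{equation}\label{outside}
\text{for $m\notin J$, the loss $\ell_h(m)$ exceeds $\ell_h(j)$ for every $j\in J$.}
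\end{equation}
If $d\ge2$ then $p(m)x^{md}\le x<0.94$. So Proposition~\ref{peak}(1) gives
\begin{equation}\label{parts}
\ell(4,1)=0,\qquad\ell(6,1)=1626.1\ldots,\qquad\ell(m,d)>6000\ \text{ otherwise.}
\end{equation}

From now on $G^*$ is as in Theorem~\ref{exact}, and $c$ is as in Theorem~\ref{uniform}. Put
$$L(s)=10^5\ln\frac{c}{|\E_s|\,x^n},\qquad L_0=10^5\ln\frac{c}{Nx^r}.$$
The bound of Theorem~\ref{exact} says that $L(s)\ge L_0$. Note that $L_0$ is the sum of
the losses of the factors of $N$ in Table 1, the loss of $p(6)$ being $\ell(6,1)$.

\begin{lemma}\label{small}
Suppose that $L(s)<3000$. Then all parts of $s$ are $(4,1)$, except possibly for one part
$(6,1)$. With $a,b$ as in Lemma~$\ref{upper}$ we have
$$L(s)\ge\ell_f(a)+\ell_g(b)+\sum_i\ell(m_i,d_i),$$
where the term $\ell_g(b)$ is omitted if $q$ is even.
\end{lemma}

\begin{proof}
Taking logarithms in Lemma~\ref{upper}(2) gives this inequality, possibly with $\al^+$ in
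place of $f=\al^-$. In either case $\sum_i\ell(m_i,d_i)<3000$, so the parts are as stated,
by \eqref{parts}. In particular all $m_i$ are even, and $f$ need not be replaced.
\end{proof}

\section{Proof of Theorem \ref{exact} for $q$ even}

By Table 2 we have $L_0<2300$. Suppose that $L(s)\le L_0$. Lemma~\ref{small} leaves two cases:

\smallskip
(i) all parts are $(4,1)$, $a\equiv n$, and $L(s)\ge\ell_f(a)$;

\smallskip
(ii) one part is $(6,1)$, the others are $(4,1)$, $a\equiv n+2$, and
$L(s)\ge\ell_f(a)+\ell(6,1)$.

\smallskip\noindent
By \eqref{outside}, in each case the lower bound is smallest exactly when $a$ is the member
of $J$ in the given residue class. These smallest values are read off from Table 2, with an
error of at most $1$:

\medskip
\begin{center}
\begin{tabular}{|c|rr|rr|rr|rr|}\hline
&\multicolumn{2}{c|}{$n\equiv0$}&\multicolumn{2}{c|}{$n\equiv1$}
&\multicolumn{2}{c|}{$n\equiv2$}&\multicolumn{2}{c|}{$n\equiv3$}\\
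$f$&(i)&(ii)&(i)&(ii)&(i)&(ii)&(i)&(ii)\\ \hline
$\al$&\bf421&2036&2118&\bf1626&\bf410&2047&\bf0&3744\\
$\al^+$&\bf0&1737&\bf2286&2302&\bf111&1626&\bf676&3912\\
$\al^-$&\bf1076&3385&\bf2286&2302&\bf1759&2702&\bf676&3912\\ \hline
\end{tabular}
\end{center}

\medskip\noindent
In each box the bold value is strictly the smaller one, and it is $L_0$. Hence $L(s)=L_0$,
which proves the bound. Moreover, $s$ must realize the bold value. So either $a=r$ and (i)
holds, or $N=\al(15)p(6)$, $a=15$ and (ii) holds. Thus $n\ge r$, and $s$ has exactly $k$
parts, all with $d_i=1$. By Lemma~\ref{upper}(1), $k\le q-\delta$.

Conversely, if $n\ge r$ and $k\le q-\delta$, then Lemma~\ref{lower}, applied with this $a$
and these parts, gives an element attaining the bound. \qed

\section{Proof of Theorem \ref{exact} for $q$ odd}

Now Table 2 gives $L_0<1200$. Suppose that $L(s)\le L_0$. By Lemma~\ref{small} and
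\eqref{parts}, all parts of $s$ are $(4,1)$. Hence $a+b\equiv n$ and
$L(s)\ge\ell_f(a)+\ell_g(b)$. By \eqref{outside} and Table 2, both $a$ and $b$ lie in
$\{14,15,16\}$. Here are the nine values of $\ell_f(a)+\ell_g(b)$, again with an error of
at most $1$:

\medskip
\begin{center}
\begin{tabular}{|c|rr|rr|rrr|rr|}\hline
&\multicolumn{2}{c|}{$n\equiv0$}&\multicolumn{2}{c|}{$n\equiv1$}
&\multicolumn{3}{c|}{$n\equiv2$}&\multicolumn{2}{c|}{$n\equiv3$}\\
$a$&14&16&15&14&14&15&16&15&16\\
$b$&14&16&14&15&16&15&14&16&15\\ \hline
$(\al,\al)$&\bf820&842&\bf410&\bf410&831&\bf0&831&\bf421&\bf421\\
$(\al,\al^+)$&521&\bf421&\bf111&1086&\bf410&676&532&\bf0&1097\\
$(\al^+,\al^+)$&222&\bf0&\bf787&\bf787&\bf111&1352&\bf111&\bf676&\bf676\\
$(\al^-,\al^+)$&1870&\bf1076&\bf787&2435&1759&1352&\bf1187&\bf676&1752\\ \hline
\end{tabular}
\end{center}

\medskip\noindent
The minimum in each box is printed in bold, and it is $L_0$. The only ties are exact ones,
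coming from the interchange of $a$ and $b$ when $f=g$. Hence $L(s)=L_0$, which proves the
bound, and $a+b=r$. So $n\ge r$, and $s$ has exactly $k$ parts, all equal to $(4,1)$. By
Lemma~\ref{upper}(1), $k\le q-\delta$.

Conversely, let $n\ge r$ and $k\le q-\delta$, and write $N=f(a)g(b)$ as in Table 1. In the
three orthogonal rows $b$ is even. So Lemma~\ref{lower} applies with $m_1=\cdots=m_k=4$,
and gives an element $s$ with $|\E_s|=N\cdot5^k$. \qed

\section{Appendix: Numerical values}

Write $P(z)^2=\sum_m p_2(m)z^m$, with $p_2(m)=0$ for $m<0$. For $m<20$ the formulae
\eqref{gf} read
$$\al(m)=p_2(m)+p_2(m-2)+p_2(m-6)+p_2(m-12),\qquad\al^-(m)=p_2(m-1)+p_2(m-9),$$
and $\al^+(m)$ is given by \eqref{pm}. The last three columns are rounded to three decimals.

\medskip
\begin{center}\small
Table 3: the values for $m<20$

\nopagebreak\medskip
\begin{tabular}{|r|r|r|r|r|r||r|r|r|}\hline
$m$&$p(m)$&$p_2(m)$&$\al(m)$&$\al^-(m)$&$\al^+(m)$&$\hat p(m)$&$\hat\al(m)$&$\hat\al^+(m)$\\ \hline\hline
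0&1&1&1&0&1&1.000&1.000&1.000\\
1&1&2&2&1&1&0.669&1.337&0.669\\
2&2&5&6&2&4&0.894&2.683&1.789\\
3&3&10&12&5&5&0.897&3.589&1.495\\
4&5&20&25&10&14&1.000&5.000&2.800\\
5&7&36&46&20&20&0.936&6.152&2.675\\
6&11&65&86&36&42&0.984&7.692&3.757\\
7&15&110&148&65&65&0.897&8.852&3.888\\
8&22&185&255&110&120&0.880&10.200&4.800\\
9&30&300&420&186&186&0.802&11.235&4.975\\
10&42&481&686&302&316&&12.272&5.653\\
11&56&752&1088&486&486&&13.016&5.814\\
12&77&1165&1712&762&784&&13.696&6.272\\
13&101&1770&2634&1185&1185&&14.092&6.340\\ \hline
14&135&2665&4020&1806&1836&&14.382&6.569\\
15&176&3956&6036&2730&2730&&14.441&6.532\\
16&231&5822&8988&4066&4110&&14.381&6.576\\
17&297&8470&13214&6007&6007&&14.139&6.427\\ \hline
18&385&12230&19282&8770&8830&&13.797&6.318\\
19&490&17490&27840&12711&12711&&13.322&6.082\\ \hline
\end{tabular}
\end{center}

\end{document}
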